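\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\Co}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uk}{\underline k}
\newcommand{\ok}{\overline k}

\begin{document}

\title{Burgers equation on networks without the sum rule:\\ Kink transmission and logarithmic laws for the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of kinks and pulses for the viscous Burgers equation on a finite metric graph with incoming and outgoing semi-infinite bonds. The topology and the nonlinearity coefficients are arbitrary. A kink with an integrable perturbation of any size is always transmitted, and it converges to an exact kink on every outgoing bond. For a nonnegative pulse the outcome depends on one number, the total defect of the sum rule. According to its sign, the mass grows like $\log t$, tends to a positive limit, or decays like $1/\log t$. The constants in both logarithmic laws are explicit and independent of the initial data. In the growing case all pulses converge to the same self-similar profile.
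\end{abstract}
\maketitle

\section{Introduction}

The Burgers equation is the simplest model combining nonlinear transport with diffusion. On a line it is linearized by the Hopf--Cole transformation \cite{Hopf,Cole}, and its kinks attract integrable perturbations of any size \cite{IO,FS}. On a network the dynamics also depends on the conditions at the branching points.

Sabirov, Matyokubov and Matrasulov \cite{SMM} considered the equation on star and tree graphs, with a coefficient $\epsilon_j$ on each bond, weighted continuity and a weighted Kirchhoff rule. For the star with three bonds they showed that mass conservation is equivalent to the sum rule
\begin{equation}\label{sum}
\epsilon_1^{-2}=\epsilon_2^{-2}+\epsilon_3^{-2}.
\end{equation}
Under such rules they constructed exact kinks. They also observed numerically that transmission remains reflectionless when \eqref{sum} fails. They did not address the stability of the kinks, or the behavior of the mass when it is not conserved.

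Several related problems have been studied. Well-posedness on networks is treated in \cite{CG,HM}, and algebraic conditions for traveling waves on a star are derived in \cite{Corli}. The closest large-time result is that of Cazacu, Ignat, Pazoto and Rossi \cite{CIPR}. They prove convergence to diffusion waves on a star whose vertex conserves the total flux, so that the mass is constant. For linear diffusion, the compact part of a graph acts as a single vertex at large times \cite{IRS}. Transparent vertices for linear convection--diffusion are characterized in \cite{MYE}, and blocking of reaction--diffusion fronts by a graph is studied in \cite{MJ}. The Neumann problem on a half-line is treated in \cite{BK}, and a conservative interface on a line in \cite{PS}. Rarefaction waves of logarithmically growing mass arise on a line from non-integrable tails \cite{DIQ}. In our problem they are generated by the vertices, even from compactly supported data.

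Here we keep the vertex conditions of \cite{SMM} and drop the restrictions on topology and coefficients. Theorem~\ref{T1} proves the transmission observed in \cite{SMM}, together with global stability of the outgoing kinks. Theorem~\ref{T2} replaces the criterion \eqref{sum} by the asymptotic law of the mass for all values of the coefficients. To our knowledge the two logarithmic laws are new even for a star. The tools are classical: barriers, $L^1$ contraction, Nash's energy argument \cite{Nash}, and the perturbed test functions of Evans \cite{Evans}.

Section II collects facts about the line and the half-line. Section III formulates the problem on a graph. Kinks are treated in Section IV and pulses in Section V. Section VI concludes.

\section{Burgers equation on a line}

The substitution $w=\epsilon u$ turns $u_t+\epsilon uu_x=u_{xx}$ into
\begin{equation}\label{B}
w_t+ww_x=w_{xx}.
\end{equation}
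Every positive solution $\varphi$ of the heat equation gives a solution $w=-2\varphi_x/\varphi$. We use without comment the interior estimates, strong maximum principle and Hopf boundary lemma for parabolic equations on an interval \cite{LSU,PW}. The letter $C$ denotes constants independent of time.

\subsection{Kinks and self-similar solutions}

The kink of amplitude $c>0$ is $U_c(x-ct/2)$, where
\[
U_c(x)=\frac c2\Big(1-\tanh\frac{cx}4\Big).
\]

Let $c+\zeta$ solve \eqref{B} on the line, with $\zeta_0=\zeta(\cdot,0)$ integrable and Lipschitz. Then
\begin{equation}\label{pert}
\|\zeta\|_\infty+\|\zeta_x\|_\infty\to0,\qquad
\int_0^\infty\sup_{x\in J}(|\zeta|+|\zeta_x|)\,dt<\infty\quad\text{if }c>0,
\end{equation}
for every bounded interval $J$. Indeed, $\zeta=-2(\psi_x/\psi)(x-ct,t)$, where $\psi$ solves the heat equation and lies between two positive constants. With $g_t$ the heat kernel and $x_0\in J$, the supremum is at most $C(g_{3t}*|\zeta_0|)(x_0-ct)$ for $t\ge1$. Finally, $\int_0^\infty g_{3t}(y-ct)\,dt\le1/c$ for all $y$.

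A function $P$ is called a \emph{profile} if $t^{-1/2}P(x/\sqrt t)$ solves \eqref{B}. Put $k_0=2/\sqrt\pi$. The diffusion waves have the profiles
\[
G_k(\xi)=\frac{ke^{-\xi^2/4}}{1-\frac k2\int_0^\xi e^{-y^2/4}dy},\qquad G_k(0)=k,\quad G_k'(0)=\frac{k^2}2 .
\]
They are defined on $\xi\le0$ for all $k\ge0$, and on $\xi\geq0$ for $0\le k\le k_0$. For $k<k_0$,
\begin{equation}\label{massG}
\int_{\mathbb R}G_k=4\,\mathrm{artanh}(k/k_0).
\end{equation}

For $\alpha>-1/2$ let $I_\alpha(\xi)=\int_0^\infty y^{2\alpha}e^{-(\xi+y)^2/4}dy$. The function $t^\alpha I_\alpha(x/\sqrt t)$ solves the heat equation, so $F_\alpha=-2I_\alpha'/I_\alpha$ is a profile. It satisfies
\begin{equation}\label{F}
F_\alpha(\xi)>\xi,\qquad F_\alpha'=\tfrac12F_\alpha^2-\tfrac12\xi F_\alpha-2\alpha,\qquad
F_\alpha(0)=k(\alpha):=\frac{2\Gamma(\alpha+1)}{\Gamma(\alpha+\frac12)} .
\end{equation}
In particular $k(0)=k_0$ and $F_0=G_{k_0}$. Define
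\[
\Theta(\alpha)=\frac{4\alpha}{k(\alpha)^2}=\frac{\alpha\,\Gamma(\alpha+\frac12)^2}{\Gamma(\alpha+1)^2}.
\]

\begin{lemma}\label{Lgam}
The maps $k:(-\frac12,\infty)\to(0,\infty)$ and $\Theta:[0,\infty)\to[0,1)$ are increasing bijections.
\end{lemma}
\begin{proof}
The integral formula for the digamma function gives
\[
(\log k)'=\int_0^\infty\frac{e^{-\alpha s}}{1+e^{s/2}}\,ds .
\]
This is positive, and it is less than $1/(2\alpha)$ for $\alpha>0$. The limits follow from the pole of $\Gamma$ at $0$ and from $k(\alpha)\sim2\sqrt\alpha$.
\end{proof}

\subsection{The half-line}

Consider $(0,\infty)$ or $(-\infty,0)$, and write $d=|x|$. For an integrable solution $w$ of \eqref{B}, the function
\begin{equation}\label{phi}
\varphi(d,t)=\exp\Big(\pm\frac12\int_d^\infty w\Big)
\end{equation}
solves the heat equation. The upper sign belongs to $(0,\infty)$. If $w\ge0$, then $\Phi=2|\varphi-1|$ also solves it, $-\Phi_d=w\varphi$, and
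\begin{equation}\label{rep}
\Phi(d,t)=\Phi^D(d,t)+\int_0^t\Phi(0,s)\,\frac{d\,e^{-d^2/4(t-s)}}{\sqrt{4\pi(t-s)^3}}\,ds .
\end{equation}
Here $\Phi^D\ge0$ has initial value $\Phi(\cdot,0)$ and zero boundary value. It tends to $0$ uniformly as $t\to\infty$. The kernel in \eqref{rep} has integral $\mathrm{erfc}(d/2\sqrt t)$.

\begin{lemma}\label{Labs}
Let $w^1,w^2$ solve \eqref{B} on a half-line for $t\ge T>0$, be bounded on finite time intervals, and satisfy $w^1\le w^2$ at $d=0$. Suppose that $z=(w^1-w^2)_+$ is integrable at time $T$. Then $\int z$ is nonincreasing. If $|w^1|+|w^2|\le Lt^{-1/2}$ wherever $z>0$, then $\int z\to0$.
\end{lemma}
\begin{proof}
Kato's inequality gives $z_t+(\beta z)_d\le z_{dd}$ with $\beta=\pm(w^1+w^2)/2$, and $z(0,t)=0$. Hence
\[
\frac{d}{dt}\int z\psi\le\int z\,(\psi_t+\beta\psi_d+\psi_{dd})
\]
for bounded weights $\psi\ge0$. The choice $\psi=1$ proves the first claim.

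For the second, let $\Psi(0)=0$ and $\Psi'(\xi)=e^{-(L+1)\min(\xi,4L)}$. For small $\nu>0$ we have $\Psi''+(L-\xi/2)\Psi'+\nu\Psi\le0$, as one checks separately for $\xi<4L$ and $\xi>4L$. Therefore
\[
\psi=1-\exp\big[-(t/t_1)^\nu\,\Psi(d/\sqrt t)\big]
\]
makes $\int z\psi$ nonincreasing. As $t_1\to\infty$, $\int z\psi|_{t=T}\to0$ by dominated convergence. So at time $t_1$ the integral of $z$ over $d>r\sqrt{t_1}$ tends to $0$, for every $r>0$. The remaining integral is at most $Lr$.
\end{proof}

\section{Burgers equation on metric graphs: Boundary conditions and comparison}

\subsection{Formulation of the problem}

Let $\G$ be a connected metric graph with finitely many bonds, each with an oriented coordinate $x$. Semi-infinite bonds are called \emph{leads}. Incoming leads are parametrized by $(-\infty,0]$ and outgoing leads by $[0,\infty)$. \emph{We assume that there is at least one lead of each type.} The vertices and finite bonds form the \emph{core} $\Co$, and $d$ denotes the distance from $\Co$. The core may contain cycles and dead ends, and its bonds may be oriented in any way.

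On the bond $b$ we consider $u_t+\epsilon_buu_x=u_{xx}$ with $\epsilon_b>0$. As in \cite{SMM}, $\epsilon_bu_b$ is continuous at each vertex, and the sums of $\epsilon_b^{-1}\partial_xu_b$ over the entering and the leaving bonds agree. (For the star, \cite{SMM} writes continuity with absolute values. We use the signed form, given there for trees.) Put $w=\epsilon_bu_b$ and $a_b=\epsilon_b^{-2}$. The problem becomes
\begin{equation}\label{P}
w_t+ww_x=w_{xx}\ \text{ on each bond},\qquad w\text{ continuous},\qquad \K_vw:=\sum_{b\ni v}a_b\,\partial_\nu w_b(v)=0 ,
\end{equation}
where $\partial_\nu$ points from the vertex $v$ into the bond. Subdividing a bond does not change the problem. So we may assume that $\Co$ contains a bond and that no bond joins a vertex to itself. We fix the base vertex $v_0$ of one incoming lead, and call the weight of that lead $a_0$.

Write $\av f=\sum_ba_b\int_bf$. Let $\kappa_v$ be the total weight of the bonds leaving $v$ minus that of the bonds entering $v$. The sum rule at $v$ reads $\kappa_v=0$. For integrable solutions, the mass $M=\av w$ of \cite{SMM} obeys
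\begin{equation}\label{Mdot}
M'=\frac12\sum_v\kappa_v\,w(v,t)^2 .
\end{equation}
The total defect involves only the leads:
\begin{equation}\label{kappa}
\kappa=\sum_v\kappa_v=A_+-A_-,\qquad A_+=\sum_{j\ \rm outgoing}\epsilon_j^{-2},\qquad A_-=\sum_{j\ \rm incoming}\epsilon_j^{-2}.
\end{equation}
Reversing all orientations and replacing $w$ by $-w$ preserves \eqref{P}. We call this the \emph{mirror symmetry}.

\subsection{Comparison and existence}

\begin{lemma}\label{Lmax}
Consider $\G$, a lead, or a part of $\G$ obtained by cutting leads at possibly moving points. Let $z$ be continuous, smooth on the bonds, bounded above on finite time intervals, and nonpositive on the parabolic boundary. Suppose that wherever $z>0$,
\[
z_t+\beta z_x+qz\le z_{xx},\qquad \K_vz\ge0,
\]
with $\beta,q$ bounded on finite time intervals. Then $z\le0$.
\end{lemma}
\begin{proof}
Multiply by $e^{-d}z_+$ and integrate by parts. The vertex terms are nonpositive, so on a finite time interval $\av{e^{-d}z_+^2}'\le C\av{e^{-d}z_+^2}$.
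\end{proof}

Given a solution $w$, call a continuous $f$ a \emph{supersolution} if $\K_vf\le0$ and, on each bond, either $f_t+ff_x\ge f_{xx}$ or $f_t+wf_x\ge f_{xx}$. Lemma~\ref{Lmax} then applies to $w-f$, provided $f_x$ is bounded where $f<w$. This holds for all our barriers. Subsolutions are defined by the opposite inequalities.

Our initial data $w_0$ are continuous and $H^1$ on the finite bonds. On each lead they differ from a constant by a function in $H^1\cap L^1$. Such data have a unique global solution, smooth on the closed bonds for $t>0$, with $|w|\le\sup|w_0|$.

To see this, subtract a smooth function $\chi$ that is constant near the vertices and equals the limits of $w_0$ far along the leads. The Kirchhoff Laplacian is self-adjoint for $\av\cdot$, with form domain $H^1(\G)$. The map $z\mapsto\chi''-(\chi+z)(\chi+z)_x$ is polynomial from $H^1$ to $L^2$. The theory of sectorial equations \cite[Ch.~3]{Henry} gives a unique local solution, smooth for $t>0$. Lemma~\ref{Lmax} gives the sup bound. The nonlinearity then grows linearly in the $H^1$ norm, so the solution is global. Integrability on the leads persists: test Kato's inequality with $e^{-d/R}$, cut off near the core, apply Gronwall's lemma, and let $R\to\infty$.

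The next function carries our barriers across the core. Let $\K^0_v$ be the sum $\K_v$ restricted to the finite bonds.

\begin{lemma}\label{Lcore}
For each $\Lambda>0$ there is a continuous $H\ge0$ on $\Co$, smooth on the bonds, with
\[
H''+\Lambda|H'|\le-1,\qquad \K_v^0H\le-1\quad(v\ne v_0).
\]
\end{lemma}
\begin{proof}
Since $\Co$ is connected, there is a continuous $\rho$, affine on the bonds, with $\rho(v_0)=0$ and $\K^0_v\rho=-1$ for $v\ne v_0$. Perturb its vertex values to make them distinct, keeping these sums negative. Then $\rho'\neq0$ on every bond. Take $H=C_1-C_2e^{-L\rho}$ with $L\min|\rho'|\ge\Lambda+1$, then $C_2$ large, then $C_1$ large.
\end{proof}

\section{Wave dynamics and vertex transmission}

\begin{theorem}\label{T1}
Let $\G$ and the $\epsilon_b$ be arbitrary, and let $c>0$. Suppose that $w_0-c\in H^1\cap L^1$ on the incoming leads and $w_0\in H^1\cap L^1$ on the outgoing leads. Then, as $t\to\infty$, $w\to c$ uniformly on the core and the incoming leads. For each outgoing lead $j$ there is $x_j\in\mathbb R$ such that
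\[
\sup_{x\ge0}\big|w_j(x,t)-U_c(x-ct/2-x_j)\big|\to0 .
\]
\end{theorem}

No smallness or sign condition is imposed. In particular, the exact kinks of \cite{SMM} are globally asymptotically stable up to shifts.

\begin{proof}
Let $\Lambda=\sup|w_0|\ge c$. We first construct $\mu>0$ and a continuous function $h$ on $\G$ with
\begin{equation}\label{h}
\K_vh\ge0,\qquad h''\ge\mu+\Lambda|h'|+h'^2\ \text{ on }\Co,\qquad h'=-\gamma_j\ \text{ on lead }j,\quad \sqrt{2\mu}\le\gamma_j\le c/8 .
\end{equation}
Take $h=-\delta H$ on $\Co$, with $H$ from Lemma~\ref{Lcore}. Take $\gamma_j=c/8$ on the incoming leads and $\gamma_j=\delta/A_+$ on the outgoing ones. Then $\K_vh\ge0$ for $v\ne v_0$, and $\K_{v_0}h\ge a_0c/8-C\delta$. On the core, $h''\geq\delta+\Lambda|h'|$ and $h'^2\le C\delta^2$. So \eqref{h} holds for small $\delta$ and then small $\mu$. The construction works for any positive number in place of $c$. Note that $h\to+\infty$ along incoming leads and $h\to-\infty$ along outgoing leads.

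\emph{Step 1: the negative part disappears.} Fix $\eta>0$. Let $\tilde w$ be the mirror image of $w$, and let $\tilde h,\tilde\mu$ satisfy \eqref{h} on the reversed graph, with $\eta$ in place of $c$. The function $f=\eta+Ce^{-\tilde\mu t-\tilde h}$ is a supersolution, because
\[
f_t+\beta f_x-f_{xx}=(f-\eta)\big(-\tilde\mu-\beta\tilde h'-\tilde h'^2+\tilde h''\big)\ge0
\]
with $\beta=\tilde w$ on the core and $\beta=f$ on the leads. For large $C$ it dominates $\tilde w$ initially. Hence $w\ge-2\eta$ on the core and the outgoing leads from some time on.

From that time, compare $w$ on each incoming lead with a solution on the line that starts below $w$, from $-2\eta$ minus a compactly supported bump. By \eqref{pert}, eventually $w\ge-3\eta$ there. Thus $\liminf_{t\to\infty}\inf_\G w\ge0$.

\emph{Step 2: the front crosses the core.} Now put $\eta=\frac12\min_j\gamma_j$, $\sigma(s)=(1+e^{-s})^{-1}$ and
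\[
f=-\eta+(\tfrac34c+\eta)\,\sigma(\mu t+h-\theta).
\]
Then $\K_vf\ge0$, and $f_t+ff_x-f_{xx}$ is a positive multiple of
\[
\mu+fh'-(1-2\sigma)h'^2-h''.
\]
On the core this is nonpositive by \eqref{h}. On a lead it is affine in $\sigma$. Its values at $\sigma=0$ and $\sigma=1$ are $\mu+\eta\gamma_j-\gamma_j^2$ and $\mu-\frac34c\gamma_j+\gamma_j^2$, both nonpositive. So $f$ is a subsolution.

By Step 1, at some time $w\ge-\eta/2$ everywhere, while $w\ge3c/4$ far along the incoming leads. For large $\theta$ we have $f\le w$ at that time, and hence afterwards. Thus there are $T$ and $\theta_1$ such that
\[
w\ge c/2\quad\text{on}\quad\Omega=\{t\ge T,\ \mu t+h\ge\theta_1\}.
\]
Increasing $T$, we may assume that $\Omega$ contains the core and the incoming leads for all $t\ge T$. By \eqref{h},
\begin{equation}\label{eh}
(w\partial_x-\partial_x^2)e^{-h}\ge\mu e^{-h}\quad\text{on }\Omega .
\end{equation}

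\emph{Step 3: the error is integrable in time.} On each incoming lead let $c+\zeta$ be a solution on the line, starting at time $T$ from a smooth integrable perturbation of $c$ that equals $w(\cdot,T)$ for $d\ge1$. Let $Z=\chi\zeta$, where $\chi$ is smooth, $\chi=0$ for $d\le1$ and $\chi=1$ for $d\ge2$. Put $Z=0$ on the rest of $\G$. Then $z=w-c-Z$ satisfies the vertex conditions and
\[
z_t+wz_x+Z_xz-z_{xx}=r,\qquad r=Z_{xx}-Z_t-(c+Z)Z_x .
\]
The source $r$ is supported in $1\le d\le2$, where $|r|\le C(|\zeta|+|\zeta_x|)$. By \eqref{pert}, $\|r\|_\infty$ is integrable in time and $\|Z_x\|_\infty\to0$. Consequently the solution of
\[
\rho'=(\|Z_x\|_\infty-\mu)\rho+C\|r\|_\infty,\qquad\rho(T)>0,
\]
is integrable and tends to $0$. Also $\rho(t)\ge\rho(T)e^{-\mu(t-T)}$.

Take $C$ and $\rho(T)$ large. Then $\rho e^{-h}\ge|z|$ on the lateral boundary $\mu t+h=\theta_1$. The same holds at $t=T$, since $z(\cdot,T)$ vanishes far along the incoming leads. By \eqref{eh} and Lemma~\ref{Lmax},
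\[
|z|\le\rho(t)e^{-h}\quad\text{on }\Omega .
\]
This proves the first assertion. It also gives $|w-c|\le C\rho(t)$ on the segment $[0,1]$ of each outgoing lead, for large $t$.

\emph{Step 4: the outgoing kinks.} Fix an outgoing lead. Let $\chi_1$ be smooth, equal to $0$ near $x=0$ and to $1$ for $x\ge1$. Then
\[
\frac d{dt}\int\chi_1w=\int\big(\tfrac12\chi_1'w^2+\chi_1''w\big)=\tfrac12c^2+O(\rho).
\]
So $\int_0^\infty w-c^2t/2$ converges. The function \eqref{phi} therefore satisfies $\varphi(0,t)=(B+o(1))e^{c^2t/4}$ for some $B>0$.

Put $E=Be^{c^2t/4-cx/2}$. The maximum principle for the heat equation gives, for every $\eta>0$,
\[
|\varphi-1-E|\le\eta(1+E)+C_\eta e^{c^2t/16-cx/4}.
\]
The last exponential equals $e^{-c^2t/16}\sqrt{E/B}$. Hence $\log\varphi-\log(1+E)\to0$ uniformly in $x\ge0$. The second $x$-derivative of this difference is bounded for $x,t\ge1$, so its first derivative tends to $0$ uniformly on $x\ge1$. This is the claim with $x_j=(2/c)\log B$. On $[0,1]$ both $w$ and the kink tend to $c$.
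\end{proof}

\section{Localized pulses and the evolution of the mass}

\begin{theorem}\label{T2}
Let $\G$ and the $\epsilon_b$ be arbitrary. Let $w_0\in H^1(\G)$ be nonzero, with $0\le w_0\le C(1+d)^{-p}$ for some $p>1$. As $t\to\infty$, the following holds.

(a) If $A_+>A_-$, let $\alpha>0$ be the unique root of
\begin{equation}\label{alpha}
\frac{\alpha\,\Gamma(\alpha+\frac12)^2}{\Gamma(\alpha+1)^2}=1-\frac{A_-}{A_+}.
\end{equation}
Then
\[
M(t)\sim2\alpha A_+\log t ,
\]
and $\sqrt t\,w\to k(\alpha)$ uniformly on the core. Locally uniformly in $\xi\neq0$, the function $\sqrt t\,w(\xi\sqrt t,t)$ tends to $G_{k(\alpha)}(\xi)$ on the incoming leads and to $F_\alpha(\xi)$ on the outgoing leads. On each outgoing lead,
\begin{equation}\label{N}
\int_0^\infty\Big|w-\frac xt\,\mathbf 1_{\{x<2\sqrt{\alpha t\log t}\}}\Big|\,dx=o(\log t).
\end{equation}

(b) If $A_+=A_-$, then $M(t)\to M_\infty\in(0,\infty)$. On each lead, $w-t^{-1/2}G_k(x/\sqrt t)\to0$ in $L^1$, with $k=k_0\tanh(M_\infty/4A_+)$.

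(c) If $A_+<A_-$, then
\[
M(t)\sim\frac{2\pi(A_++A_-)^2}{(A_--A_+)\log t}.
\]
\end{theorem}

Nonpositive pulses are covered by the mirror symmetry, which exchanges $A_+$ and $A_-$. The proof occupies the rest of this section. Throughout, $y(t)=w(v_0,t)$. By the maximum principles, $w\ge0$ and $M(t)>0$.

\subsection{Decay estimate and mass balance}

\begin{lemma}\label{Lbd}
We have $w\le Ct^{-1/2}$ on the core and the incoming leads, and $w\le Ct^{-1/2}+d/t$ on the outgoing leads. Moreover,
\begin{equation}\label{bal}
M'=\tfrac12\kappa y^2+e,\qquad\int_0^\infty|e|\,dt<\infty .
\end{equation}
In particular, $M_\infty=\lim M(t)$ exists in $[0,\infty]$.
\end{lemma}
\begin{proof}
Choose $N\ge2$ with $w_0\le N/(1+d)$. Then $w\le N$ everywhere. On an incoming lead $N/(1+d)$ is a stationary supersolution, so $w\le N/(1+d)$ there.

Take $H$ from Lemma~\ref{Lcore} with $\Lambda=N$. Put $Q=N+A_+$, $s=t+t_0$ and $B=N\sqrt{t_0}$, where $t_0\ge\max(4,2\max H)$. On the core define
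\[
f=Bs^{-1/2}+QH/s .
\]
There $f_t\ge-Q/s$ and $wf_x-f_{xx}\ge Q/s$. The value $g$ of $f$ at the base of a lead satisfies $g\ge Bs^{-1/2}$ and $-g'\le g/s$.

On an outgoing lead put $f=g+d/s$. Then $f_t+ff_x-f_{xx}=g'+g/s\ge0$.

On an incoming lead, for $d\le\sqrt s$, put $f=2N/\ell$ with $\ell=d+2N/g$. Since $B\ge2N$, we have $\ell\le2\sqrt s$ and $\ell_t\le s^{-1/2}$. Therefore
\[
f_t+ff_x-f_{xx}=\frac{2N}{\ell^2}\Big(\frac{2N-2}{\ell}-\ell_t\Big)\ge0 .
\]

At the vertices, $\K_vf\le(A_+-Q)/s\le0$ for $v\ne v_0$. Also $\K_{v_0}f\le(C-a_0B^2/2N)/s$ with $C$ independent of $t_0$, which is negative for large $t_0$. We have $f\ge w$ at $t=0$, and $f\ge N/\sqrt s\ge w$ at the cuts $d=\sqrt s$. Hence $w\le f$. Beyond the cuts, $w\le N/\sqrt s$. This proves the pointwise bounds.

By \eqref{Mdot},
\begin{equation}\label{e}
|e|\le C\max_\Co w\,\Big(\int_\Co w_x^2\Big)^{1/2}.
\end{equation}
Fix $t_1\ge1$ and a cutoff $\chi=\chi(d/\sqrt{t_1})$ equal to $1$ on $\Co$. For $t\in[t_1,2t_1]$, multiplying \eqref{P} by $\chi^2w$ gives
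\[
\av{\chi^2w^2}'+\av{\chi^2w_x^2}\le C\av{(\chi_x^2+\chi^2w^2)w^2}\le Ct_1^{-3/2}.
\]
Since $\av{\chi^2w^2}\le Ct_1^{-1/2}$, we obtain $\int_{t_1}^{2t_1}\!\int_\Co w_x^2\le Ct_1^{-1/2}$. By \eqref{e}, $\int_{t_1}^{2t_1}|e|\le Ct_1^{-1/4}$, which is summable over dyadic intervals.
\end{proof}

\subsection{Rescaled limits and the effective vertex}

On the lead $j$ consider the functions $\lambda w_j$ at $d=\lambda\xi$, $t=\lambda^2\tau$. By Lemma~\ref{Lbd} and interior estimates, every sequence $\lambda_n\to\infty$ has a subsequence along which they converge, with derivatives, locally uniformly in $\xi,\tau>0$. The limits $W_j(\xi,\tau)$ solve \eqref{B}. When we compare $W_j$ with a profile, we mean the corresponding self-similar solution on that lead.

The next lemma shows that the core acts as one Kirchhoff vertex. Suppose that each lead carries a profile $P_j$ with $P_j(0)=k$. Let $S=\sum_ja_j\partial_\nu P_j(0)$, where $\partial_\nu$ points away from the core. We need two cases:
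\begin{equation}\label{S}
S=\begin{cases}\frac12k^2\kappa,& G_k\text{ on all leads},\\[2pt]
\frac12k^2\big(\kappa-A_+\Theta(\alpha)\big),& G_k\text{ on incoming leads, }F_\alpha\text{ on outgoing leads, }k=k(\alpha).\end{cases}
\end{equation}

\begin{lemma}\label{Ltouch}
(i) If $W_j\le P_j$ for all $j$ and $\lambda_n\max_\Co w(\cdot,\lambda_n^2)\to k$, then $S\ge0$.

(ii) If $W_j\ge P_j$ for all $j$ and $\lambda_n\min_\Co w(\cdot,\lambda_n^2)\to k$, then $S\le0$.

In either case, $S=0$ implies $W_j=P_j$ for all $j$ and all $\tau\le1$.
\end{lemma}
\begin{proof}
Consider (i). We first show that there are no numbers $\sigma_j$ with $\sum a_j\sigma_j<0$ such that
\begin{equation}\label{slope}
W_j\le k\tau^{-1/2}+\sigma_j\xi\qquad(0<\xi\le\theta,\ 1-\theta\le\tau\le1)
\end{equation}
for all $j$ and some $\theta\in(0,\frac12]$.

Suppose there are. Choose $\sigma_j'>\sigma_j$ with $\sum a_j\sigma_j'<0$. There is a continuous $H_1$ on $\G$ that is affine with outward slope $\sigma_j'$ on lead $j$, and satisfies $\K_vH_1=0$ and $H_1''=-\omega$ on $\Co$. The solvability condition of this Poisson problem on $\Co$ is $\omega\av{\mathbf 1_\Co}=-\sum a_j\sigma_j'$, so $\omega>0$.

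With $\lambda=\lambda_n$, and $\xi=0$ on the core, define
\[
f=\lambda^{-1}\big[k\tau^{-1/2}+L_1(1-\tau)^2-L_2\xi^2-\eta\big]+\lambda^{-2}H_1\qquad(\xi\le r,\ 1-\theta\le\tau\le1).
\]
We will have $r\le\min(\theta,1/L_2)$ and $0<\eta\le1$. In this region $\lambda|w|\le C$ and $\K_vf=0$. Choose the parameters in the following order.
\begin{itemize}
\item Take $L_1$ so large that $f\ge w$ at $\tau=1-\theta$.
\item On the leads $\lambda^3(f_t+wf_x-f_{xx})\ge2L_2-C(L_1)$. Take $L_2$ to make this positive. On the core the same quantity is at least $\lambda\omega-C(L_1)$, which is positive for large $n$.
\item Take $r$, and then $\eta$, so small that $(\sigma_j'-\sigma_j)r-L_2r^2\ge2\eta$ for all $j$. By \eqref{slope}, $f\ge w$ at $\xi=r$ for large $n$.
\end{itemize}
Lemma~\ref{Lmax} gives $\lambda_n\max_\Co w(\cdot,\lambda_n^2)\le k-\eta+o(1)$, a contradiction.

Now \eqref{slope} holds, for small $\theta$, whenever $\sigma_j>\partial_\nu P_j(0)$. Hence $S\ge0$.

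Suppose that $S=0$ and that $W_j$ differs from $P_j$ at some point with $\tau<1$. Their nonnegative difference solves a linear parabolic equation whose coefficients are bounded near $\xi=0$. By the strong maximum principle and Hopf's barrier, it is at least $\eta_0\xi$ near $(\xi,\tau)=(0,1)$, with $\eta_0>0$. The barrier argument uses only nonnegativity near $\xi=0$, and no regularity there. Then \eqref{slope} holds with $\sum a_j\sigma_j<0$, which is impossible.

The barrier $f$ was used only for the linear equation with drift $w$. So the same argument, applied to $-w$ and $-k$, proves (ii).
\end{proof}

Put
\[
\uk=\liminf_{t\to\infty}\sqrt t\,\min_\Co w,\qquad\ok=\limsup_{t\to\infty}\sqrt t\,\max_\Co w<\infty .
\]

\begin{lemma}\label{Llead}
Every rescaled limit satisfies $G_{\uk}\le W_j\le G_{\ok}$ on the incoming leads. On the outgoing leads,
\[
W_j\le F_\alpha\ \text{ if }\ok=k(\alpha),\qquad W_j\ge G_{\uk}\ \text{ if }\uk\le k_0,\qquad W_j\ge F_\alpha\ \text{ if }\uk=k(\alpha)>k_0 .
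\]
\end{lemma}
\begin{proof}
For the bounds by $G$, apply Lemma~\ref{Labs} to $w$ and the diffusion wave $G_{k'}$, with $k'>\ok$ or $0\le k'<\uk$. Then let $k'$ tend to $\ok$ or $\uk$. The lower bounds are trivial if $\uk=0$.

Let $\ok=k(\alpha)$ and $\alpha'>\alpha$. For large $T$, the solution $(t-T)^{-1/2}F_{\alpha'}(x/\sqrt{t-T})$ dominates $w$ at $x=0$. It tends uniformly to $+\infty$ as $t\downarrow T$, so it dominates $w$ on the lead. Rescale and let $\alpha'\downarrow\alpha$.

Finally, let $\uk=k(\alpha)$ and $0<\alpha'<\alpha$. The solution
\[
V_\delta=-2\partial_x\log\big(1+\delta t^{\alpha'}I_{\alpha'}(x/\sqrt t)\big)
\]
has boundary value at most $k(\alpha')t^{-1/2}$. This lies below $w(0,t)$ for $t\ge T$, with $T$ independent of $\delta$. By Lemma~\ref{Labs},
\[
\int(V_\delta-w)_+\le\int V_\delta(\cdot,T)=O(\delta)\qquad(t\ge T).
\]
For fixed $\delta>0$ the rescalings of $V_\delta$ converge to $F_{\alpha'}$. So $\int(F_{\alpha'}-W_j)_+=O(\delta)$ by Fatou's lemma. Let $\delta\to0$ and $\alpha'\uparrow\alpha$.
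\end{proof}

\begin{lemma}\label{Lpos}
If $M_\infty>0$, then $\uk>0$.
\end{lemma}
\begin{proof}
Suppose that $\uk=0$, and choose times $t=\lambda_n^2$ realizing the lower limit. Lemma~\ref{Ltouch}(ii) with $P_j=0$ gives $W_j(\cdot,1)=0$. Hence $\int_0^{4\sqrt t}w\to0$ on each lead. So $\varphi(2\sqrt t,t)$ and $\varphi(4\sqrt t,t)$ both equal $(1+o(1))\varphi(0,t)$.

The kernel in \eqref{rep} at $d=4\sqrt t$ is at most $2e^{-3}<\frac12$ times its value at $d=2\sqrt t$. Therefore
\[
|\varphi(4\sqrt t,t)-1|\le\tfrac12|\varphi(2\sqrt t,t)-1|+o(1).
\]
This forces $\varphi(0,t)\to1$, so the mass on each lead tends to $0$. The mass on the core is $O(t^{-1/2})$. Thus $M_\infty=0$.
\end{proof}

\subsection{Decaying mass}

If $\kappa<0$ and $M_\infty>0$, Lemma~\ref{Lpos} gives $\int^\infty y^2dt=\infty$. Then $M\to-\infty$ by \eqref{bal}, which is impossible. So $\kappa<0$ implies $M_\infty=0$, and part (c) follows from the next lemma.

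\begin{lemma}\label{Lsmall}
If $M_\infty=0$, then $\kappa<0$ and $M\sim2\pi A^2/(|\kappa|\log t)$, where $A=A_++A_-$.
\end{lemma}
\begin{proof}
\emph{Step 1: energy estimates.} Put $Y=\av{w^2}$ and $D=\av{w_x^2}$. Integrating $(w^{3/2})_x$ along a path to infinity gives
\[
\|w\|_\infty^3\le CMD,\qquad\text{hence}\qquad Y^3\le CM^4D .
\]
We have $Y'=-2D+\frac23\sum\kappa_vw(v)^3$. Using this and \eqref{Mdot}, for large $T$ and $t\ge T$,
\begin{equation}\label{en}
Y'\le-D,\qquad|(M^{1/3})'|\le CD^{2/3}.
\end{equation}
Let $t_n=T-1+2^n$ and $J_n=[t_n,t_{n+1}]$, and write $M_n=M(t_n)$, $Y_n=Y(t_n)$.

We claim that $Y_n\le N2^{-n/2}M_n$ for all $n\geq0$, if $T$ is large. For $n=0$ this follows from $w\le N$. Assume it for $n$. Then
\[
\int_{J_n}D^{2/3}\le2^{n/3}Y_n^{2/3}\le CM_n^{2/3},
\]
so \eqref{en} gives $M=M_n(1+O(M_n^{1/3}))$ on $J_n$. Hence $Y'\le-Y^3/(CM_n^4)$ on $J_n$, and $Y_{n+1}\le C2^{-n/2}M_n^2$. The constants do not depend on $T$ and $M_n$ is small, so the induction closes. We have also shown that
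\begin{equation}\label{Dn}
\int_{J_n}D\le C2^{-n/2}M_n^2\quad(n\ge1),\qquad\sup_{J_n}|M/M_n-1|\to0 .
\end{equation}

By \eqref{e}, $|e|\le CM^{1/3}D^{5/6}$. H\"older's inequality and \eqref{Dn} then give
\begin{equation}\label{rec}
M_{n+1}=M_n+\frac\kappa2\int_{J_n}y^2\,dt+O(2^{-n/4}M_n^2).
\end{equation}
If $\kappa\ge0$, then $M_{n+1}\ge M_n(1-C2^{-n/4})$ for large $n$, so $M_n$ cannot tend to $0$. Therefore $\kappa<0$.

\emph{Step 2: the vertex value.} By \eqref{Dn}, $M$ varies slowly. For every $\delta>0$,
\begin{equation}\label{slow}
M(s)\le C_\delta(t/s)^\delta M(t)\qquad(0<s\le t,\ t\ge1).
\end{equation}
In particular, every negative power of $t$ is $o(M)$.

Let $\Phi=\sum_ja_j\Phi_j$ be the weighted sum over the leads of the functions in \eqref{rep}, regarded as a function of $d$. Since $M\to0$ and the core carries mass $O(t^{-1/2})$, we have $\Phi(0,t)\sim M(t)$. Since $\Phi(d,0)\le C(1+d)^{1-p}$, the term $\Phi^D$ is bounded by a negative power of $t$.

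Put $\lambda=2^{n/2}$. Formula \eqref{rep} and dominated convergence, justified by \eqref{slow}, give
\[
\Phi(\lambda\xi,\lambda^2\tau)/M_n\to\mathrm{erfc}(\xi/2\sqrt\tau)
\]
locally uniformly in $\xi,\tau>0$. These are solutions of the heat equation, so their derivatives converge too. Now $-\Phi_d=\sum a_jw_j\varphi_j$, and $\varphi_j\to1$ uniformly. So, for fixed $r>0$,
\[
\frac\lambda{M_n}\sum_ja_jw_j(\lambda r,\lambda^2\tau)\to\frac{e^{-r^2/4\tau}}{\sqrt{\pi\tau}} .
\]
Also $|w_j(\lambda r,t)-y(t)|^2\le C(1+\lambda r)D$. By \eqref{Dn}, the integral of the right side over $J_n$ is at most $C(r+o(1))M_n^2$. Letting $n\to\infty$ and then $r\to0$, we obtain
\[
\frac1{M_n^2}\int_{J_n}y^2\,dt\to\int_1^2\frac{d\tau}{\pi A^2\tau}=\frac{\log2}{\pi A^2}.
\]
By \eqref{rec}, $1/M_{n+1}-1/M_n\to|\kappa|\log2/(2\pi A^2)$. Summing over $n$ and using \eqref{Dn} completes the proof.
\end{proof}

\subsection{Growing mass}

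Let $\kappa>0$, and let $\alpha$ solve \eqref{alpha}, that is, $A_+\Theta(\alpha)=\kappa$. The root exists and is unique by Lemma~\ref{Lgam}. Lemmas~\ref{Lsmall} and \ref{Lpos} give $\uk>0$.

Write $\ok=k(\overline\alpha)$, and take a sequence realizing the upper limit. Lemmas~\ref{Llead} and \ref{Ltouch}(i), with \eqref{S}, give $A_+\Theta(\overline\alpha)\le\kappa$. Hence $\overline\alpha\le\alpha$.

Now take a sequence realizing $\uk$. If $\uk\le k_0$, then $W_j\ge G_{\uk}$ on all leads and $S=\kappa\uk^2/2>0$, contrary to Lemma~\ref{Ltouch}(ii). So $\uk=k(\underline\alpha)$ with $\underline\alpha>0$. The same lemmas give $A_+\Theta(\underline\alpha)\ge\kappa$, so $\underline\alpha\ge\alpha$.

Thus $\uk=\ok=k(\alpha)$, and Lemma~\ref{Llead} identifies every rescaled limit. By \eqref{bal},
\[
M\sim\tfrac12\kappa\,k(\alpha)^2\log t=2\alpha A_+\log t .
\]

It remains to prove \eqref{N}. On an outgoing lead, \eqref{F} gives
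\[
t\frac d{dt}\int_{\sqrt t}^\infty w\,dx=t\Big(\frac{w^2}2-w_x-\frac w{2\sqrt t}\Big)\Big|_{x=\sqrt t}\to\Big(\frac{F_\alpha^2}2-F_\alpha'-\frac{F_\alpha}2\Big)(1)=2\alpha .
\]
So the mass on this lead is $(2\alpha+o(1))\log t$. To leading order this equals the mass of the triangular wave in \eqref{N}.

For $\eta>0$ we now have $\Phi(0,t)\le C(1+t)^{\alpha+\eta}$. By \eqref{rep}, the mass beyond $x=2\sqrt{(\alpha+2\eta)t\log t}$ tends to $0$. Together with $w\le x/t+Ct^{-1/2}$, this bounds the integral of the positive part of the difference in \eqref{N} by $(4\eta+o(1))\log t$. The two masses agree to leading order, so the same bound holds for the negative part. This proves (a).

\subsection{Balanced graphs}

Let $\kappa=0$. By \eqref{bal} and Lemma~\ref{Lsmall}, $0<M_\infty<\infty$. On the outgoing leads $1\le\varphi\le C$, so the interior gradient estimate gives $w\le Ct^{-1/2}$ for $d\ge\sqrt t$. With Lemma~\ref{Lbd}, this bound holds on all of $\G$.

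Suppose that $\ok=k(\alpha)$ with $\alpha\ge0$. Then $S=-2\alpha A_+$ in \eqref{S}. Along a sequence realizing $\ok$, Lemma~\ref{Ltouch}(i) forces $\alpha=0$ and $W_j=F_0$ on the outgoing leads. But $F_0$ is not integrable, which contradicts Fatou's lemma. Hence $\ok<k_0$.

Lemma~\ref{Labs} now applies on every lead. In terms of the corresponding diffusion waves,
\begin{equation}\label{sq}
\int(w-G_{k'})_+\to0\quad(\ok<k'<k_0),\qquad\int(G_{k'}-w)_+\to0\quad(0\le k'<\uk).
\end{equation}
So $G_{\uk}\le W_j\le G_{\ok}$, and no mass is lost in a rescaled limit.

Both bounds have $S=0$. By Lemma~\ref{Ltouch}, one sequence has the limit $G_{\ok}$ at $\tau=1$ and another has the limit $G_{\uk}$. By \eqref{massG},
\[
4A_+\,\mathrm{artanh}(\ok/k_0)=M_\infty=4A_+\,\mathrm{artanh}(\uk/k_0).
\]
Thus $\uk=\ok$, and \eqref{sq} gives (b). This completes the proof of Theorem~\ref{T2}.\qed

\section{Conclusions and future challenges}

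The sum rules of \cite{SMM} produce exact solutions, but they are not needed for the transmission of a kink. No finite core and no choice of coefficients can block a kink or change its final amplitude or speed. The statement is asymptotic, and it does not exclude a transient backflow.

For pulses, the local sum rules are replaced by the single global condition $A_+=A_-$. When it fails, the leading asymptotics of the mass is independent of the initial data and of the core. The exponent in \eqref{alpha} is fixed by a nonlinear eigenvalue condition and not by a conservation law, so the attractor is self-similar of the second kind in the sense of \cite{Bar}.

For example, the unbalanced star $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,2,3)$ of \cite{SMM} has $A_-=1$ and $A_+=13/36$. Every nonnegative pulse as in Theorem~\ref{T2} has $M\sim2401\pi/(414\log t)$. Every nonpositive one, however small, has $M\sim-2\alpha\log t$, where $\Theta(\alpha)=23/36$.

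We have not treated sign-changing pulses, or kinks with different amplitudes on different incoming leads. We also have no formula for the individual shifts $x_j$.

\end{document}
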